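\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{dfn}{Definition}

\newcommand{\X}{\boldsymbol{X}}
\newcommand{\Y}{\boldsymbol{Y}}
\newcommand{\N}{\boldsymbol{N}}
\newcommand{\V}{\boldsymbol{V}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\snr}{\mathsf{snr}}
\newcommand{\MMSE}{\mathsf{MMSE}}

\begin{document}

\title{On the MMSE of ``Good'' Codes for the Gaussian Broadcast Channel: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bustin, Schaefer, Poor and Shamai showed that every ``good'' (capacity achieving) code sequence for the scalar Gaussian broadcast channel (BC) has, at every signal-to-noise ratio (SNR), the minimum mean-square error (MMSE) of a Gaussian superposition code. We give a short proof of this theorem. The exponential of twice the normalized mutual information is concave in the SNR, and the rates of a ``good'' code put three points of its graph on a line. The function is therefore asymptotically linear, and its logarithmic derivative is the MMSE. Apart from textbook inequalities, the only result quoted in the proof is the I-MMSE relationship. The proof covers stochastic encoders and the two SNRs at which the MMSE jumps, and it shows that the limiting MMSE exists without any stability assumption.
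\end{abstract}

\section{Introduction}

A codeword sent over the scalar Gaussian channel may reach receivers at SNRs for which the code was not designed. The MMSE in estimating the codeword measures the disturbance that remains at such a receiver. For a ``good'' point-to-point code sequence this quantity is known: it equals the MMSE of an independent and identically distributed (i.i.d.) Gaussian input below the design SNR, and then drops to zero \cite{PSS,MGS}. For rates below capacity, Bustin and Shamai \cite{Bad} determined the trade-off between rate and MMSE.

A second, weaker receiver with a message of its own turns the model into the Gaussian BC of Cover \cite{Cover}. Superposition coding achieves its capacity region \cite{Cover,Bergmans73}. Bergmans \cite{Bergmans74} proved the converse with the entropy power inequality, and Guo, Wu, Shamai and Verd\'u \cite{GWSV} reproved it with the ``single crossing point'' property of the MMSE. Tan \cite{Tan} has recently determined the second-order coding region along the curved part of the boundary.

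Merhav, Guo and Shamai \cite{MGS} computed the MMSE of a typical code from the superposition ensemble. The main result of Bustin, Schaefer, Poor and Shamai \cite[Theorem 6]{BSPS} is that \emph{every} ``good'' code sequence for the Gaussian BC has this same MMSE, whatever its construction (see also the journal version \cite{BSPSj} and the survey \cite{Survey}). The proof in \cite{BSPS} has four ingredients. The first is a conditional vector form of the ``single crossing point'' property, which rests on the formula for the derivative of the MMSE in \cite{BPPS}. The second is a passage to the limit superior in that property and in the I-MMSE integral. The third is a characterization of decodability by the MMSE. The fourth is the solution of the MMSE-constrained rate problem, together with its equality case \cite[Theorems 3 and 6]{Bad}.

In this work we prove the same theorem by comparing chords of a concave function. Put $F(\gamma)=\exp(\frac2n I(\X;\sqrt\gamma\X+\N))$, where $\X$ is the codeword, $n$ its length and $\N$ the noise. For an i.i.d.\ Gaussian input of variance $p$ this is the line $1+p\gamma$. For any input $F$ is concave, and the MMSE equals $F'/F$. So if $F$, which starts at $F(0)=1$, is at most $1+p\gamma$ at one SNR and at least $1+p\gamma$ at a larger one, then the MMSE is $p/(1+p\gamma)$ in between. We use this observation three times, conditioning on no message, on one message and on both, and obtain the three pieces of the MMSE curve. The MMSE is never differentiated, no auxiliary optimization problem is solved, and no limit is exchanged with an integral.

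The concavity of $F$ is not new. It is Costa's concavity of entropy power \cite{Costa}, written in terms of the SNR as in \cite{PP}; short proofs are given in \cite{Dembo,Villani,GSV06}. We prove it here in a few lines from the maximum entropy bound. That argument uses the incremental channel of \cite{GSV05} and the tangent-line form of Costa's inequality, which appears in Courtade \cite{Courtade}. The idea of using concavity to carry near-Gaussian behavior from one noise level to another comes from work on the interference channel \cite{CostaIC,Rioul}, and our first step follows the pattern of Bergmans' converse. What this note contributes is the reduction of the theorem of \cite{BSPS} to one statement about three collinear points.

\underline{Notation:} Boldface capitals are random vectors in $\mathbb{R}^n$, $\|\cdot\|$ is the Euclidean norm, $\E$ is expectation and $h$ is differential entropy. Logarithms are natural. Dependence on the blocklength $n$ is mostly left implicit, and all limits are taken as $n\to\infty$.

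Section \ref{sec:prelim} fixes the definitions and states two lemmas, which are proved in the Appendix. Section \ref{sec:BC} states and proves the theorem, and Section \ref{sec:summary} concludes.

\section{Preliminary Definitions}\label{sec:prelim}

\subsection{The Code Sequences}

For each $n$, an encoder maps the messages, possibly at random, to a codeword $\X$ with $\|\X\|^2\le n$. The output at SNR $\gamma\ge0$ is
\begin{equation}
\Y(\gamma)=\sqrt\gamma\,\X+\N,
\end{equation}
where $\N$ is standard Gaussian and independent of the codeword and the messages. Throughout, $\N'$ is a further standard Gaussian vector, independent of everything else.

The channel is \emph{degraded}: for $0<s\le\gamma$, the vector $\sqrt{s/\gamma}\,\Y(\gamma)+\sqrt{1-s/\gamma}\,\N'$ has the same joint distribution with the codeword and the messages as $\Y(s)$. Hence a decoder for SNR $s$ can be run at any larger SNR with the same error probability.

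\subsection{The I-MMSE Approach}

Let $U$ take finitely many values, with $(\X,U)$ independent of the noise. Define
\begin{align}
m_U(\gamma)&=\MMSE(\X;\gamma|U)=\frac1n\,\E\bigl\|\X-\E[\X\mid \Y(\gamma),U]\bigr\|^2,\\
F_U(\gamma)&=\exp\Bigl(\frac2n\, I(\X;\Y(\gamma)\mid U)\Bigr).
\end{align}
When $U$ is constant we write $m(\gamma)=\MMSE(\X;\gamma)$ and $F(\gamma)$. Note that $0\le m_U\le1$, $F_U\ge1$ and $F_U(0)=1$.

The I-MMSE relationship of Guo, Shamai and Verd\'u \cite[Theorem 2]{GSV05} states that if $\E\|\X\|^2<\infty$, then $I(\X;\Y(\gamma))$ is differentiable at every $\gamma>0$, with derivative $\frac12\E\|\X-\E[\X\mid\Y(\gamma)]\|^2$. Applying it for each value of $U$ and averaging gives
\begin{equation}\label{eq:immse}
m_U(\gamma)=\frac{F_U'(\gamma)}{F_U(\gamma)},\qquad\gamma>0.
\end{equation}

The first lemma, proved in Appendix \ref{app:concave}, holds at every blocklength.

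\begin{lem}\label{lem:concave}
The function $F_U$ is concave on $[0,\infty)$, and $F_U(\gamma)\le1+\gamma$.
\end{lem}

The second, proved in Appendix \ref{app:line}, concerns a sequence of pairs $(\X,U)$ indexed by $n$.

\begin{lem}\label{lem:line}
Let $p\ge0$ and $0<s<t$, and suppose that
\begin{equation}
\limsup F_U(s)\le1+ps,\qquad \liminf F_U(t)\ge1+pt.
\end{equation}
Then $F_U(\gamma)\to1+p\gamma$ for all $\gamma\in[s,t]$, and $m_U(\gamma)\to p/(1+p\gamma)$ for all $\gamma\in[s,t)$.
\end{lem}

\section{The Gaussian Broadcast Channel}\label{sec:BC}

\subsection{Model and Definitions}

Fix $0<\snr_z<\snr_y$. The encoder is given two independent messages $W_y$ and $W_z$, each uniform on a finite set, with $\frac1nH(W_y)\to\R_y$ and $\frac1nH(W_z)\to\R_z$. The code sequence is \emph{reliable} if $W_y$ can be decoded from $\Y(\snr_y)$, and $W_z$ from $\Y(\snr_z)$, with average error probabilities tending to zero. Each of these requirements involves one output only, so the joint distribution of the two receivers' noises plays no role.

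\begin{dfn}
A reliable code sequence is \emph{``good'' with parameter $\beta\in[0,1]$} if
\begin{equation}\label{eq:rates}
\R_y=\frac12\log(1+\beta\,\snr_y),\qquad
\R_z=\frac12\log\frac{1+\snr_z}{1+\beta\,\snr_z}.
\end{equation}
\end{dfn}

\subsection{Main Results}

We first record that a decodable message is of little use as side information. This is a finite-length form of the direct part of \cite[Theorem 5]{BSPS}.

\begin{lem}\label{lem:decode}
If a possibly randomized decoder recovers $U$ from $\Y(\gamma)$ with error probability $\epsilon$, then
\begin{equation}
m_U(\gamma)\le m(\gamma)\le m_U(\gamma)+4\epsilon.
\end{equation}
\end{lem}

The following is \cite[Theorem 6]{BSPS}.

\begin{thm}\label{thm:main}
For every ``good'' code sequence with parameter $\beta\in[0,1]$ and every $\gamma\ge0$,
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\MMSE(\X;\gamma)=
\begin{cases}
\dfrac1{1+\gamma},&\gamma\in[0,\snr_z),\\[2ex]
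\dfrac\beta{1+\beta\gamma},&\gamma\in[\snr_z,\snr_y),\\[2ex]
0,&\gamma\ge\snr_y.
\end{cases}
\end{equation}
\end{thm}

Nothing is assumed about the structure of the encoder. In \cite{BSPS} all information rates are assumed to converge, and the MMSE is read as a limit superior if its limit does not exist. Here the existence of the limit is part of the conclusion. Reliability is also expressed in \cite{BSPS} through mutual information rates. Appendix \ref{app:weak} shows that this weaker requirement gives \eqref{eq:main} at all SNRs other than $\snr_z$ and $\snr_y$, and that it does not suffice at those two.

The proof also determines the related quantities discussed in \cite{BSPS}.

\begin{cor}\label{cor:more}
Under the assumptions of Theorem \ref{thm:main}:
\begin{enumerate}
\item $\frac1nI(\X;\Y(\gamma))$ tends to $\frac12\log(1+\gamma)$ on $[0,\snr_z]$, to $\R_z+\frac12\log(1+\beta\gamma)$ on $[\snr_z,\snr_y]$, and to $\R_z+\R_y$ on $[\snr_y,\infty)$;
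\item $\MMSE(\X;\gamma|W_z)\to\beta/(1+\beta\gamma)$ for all $\gamma\in(0,\snr_y)$;
\item $\frac1nI(\X;\Y(\gamma)\mid W_z,W_y)\to0$ for all $\gamma\ge0$.
\end{enumerate}
\end{cor}

The last item says that any randomness in the encoder conveys information at rate zero.

\subsection{Proofs for the Gaussian BC}

\begin{IEEEproof}[Proof of Lemma \ref{lem:decode}]
Side information cannot increase the MMSE, which is the first inequality. For the second, let $g(\boldsymbol y,u)=\E[\X\mid\Y(\gamma)=\boldsymbol y,U=u]$, so that $\|g\|\le\sqrt n$, and let $\hat U$ be the decoder's output. The estimator $g(\Y(\gamma),\hat U)$ uses only $\Y(\gamma)$ and independent randomness, so its mean-square error is at least $n\,m(\gamma)$. It equals $g(\Y(\gamma),U)$ when $\hat U=U$, and otherwise its squared error is at most $4n$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
Write $a=\snr_z$ and $b=\snr_y$. The subscripts $z$ and $zy$ stand for $U=W_z$ and $U=(W_z,W_y)$. The output depends on the messages only through $\X$, so the chain rule gives
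\begin{equation}\label{eq:chain}
\frac{F(\gamma)}{F_z(\gamma)}=e^{\frac2nI(W_z;\Y(\gamma))},\qquad
\frac{F_z(\gamma)}{F_{zy}(\gamma)}=e^{\frac2nI(W_y;\Y(\gamma)\mid W_z)}.
\end{equation}
By Fano's inequality,
\begin{equation}\label{eq:fano}
H(W_z\mid\Y(a))=o(n),\qquad H(W_y\mid\Y(b))=o(n).
\end{equation}
Since the messages are independent, \eqref{eq:chain}, \eqref{eq:fano} and \eqref{eq:rates} yield
\begin{equation}\label{eq:ratios}
\frac{F(a)}{F_z(a)}\to e^{2\R_z}=\frac{1+a}{1+\beta a},\qquad
\frac{F_z(b)}{F_{zy}(b)}\to e^{2\R_y}=1+\beta b.
\end{equation}

\emph{The range $[a,b)$.} We have $F(a)\le1+a$ by Lemma \ref{lem:concave}, and $F_{zy}(b)\ge1$. Hence \eqref{eq:ratios} gives
\begin{equation}
\limsup F_z(a)\le1+\beta a,\qquad\liminf F_z(b)\ge1+\beta b.
\end{equation}
Lemma \ref{lem:line} with $(p,s,t)=(\beta,a,b)$ shows that $m_z(\gamma)\to\beta/(1+\beta\gamma)$ on $[a,b)$. As $W_z$ is decodable at every $\gamma\ge a$, Lemma \ref{lem:decode} shows that $m(\gamma)$ has the same limit. Lemma \ref{lem:line} also gives $F_z(a)\to1+\beta a$ and $F_z(b)\to1+\beta b$. Substituting these in \eqref{eq:ratios}, we obtain
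\begin{equation}\label{eq:tight}
F(a)\to1+a,\qquad F_{zy}(b)\to1.
\end{equation}

\emph{The range $[0,a)$.} Let $0<\gamma<a$. Since $F(\gamma)\le1+\gamma$ and $F(a)\to1+a$, Lemma \ref{lem:line} with $(p,s,t)=(1,\gamma,a)$ gives $m(\gamma)\to1/(1+\gamma)$. Moreover, $m(\gamma)\le m(0)\le1$ and $\gamma$ may be arbitrarily small, so $m(0)\to1$.

\emph{The range $[b,\infty)$.} Let $\gamma\ge b$. Since $F_{zy}(b)\to1$ and $F_{zy}(\gamma+1)\ge1$, Lemma \ref{lem:line} with $(p,s,t)=(0,b,\gamma+1)$ gives $m_{zy}(\gamma)\to0$. Both messages are decodable at $\gamma$, so $m(\gamma)\to0$ by Lemma \ref{lem:decode}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary \ref{cor:more}]
For the first item, integrate \eqref{eq:immse} and use \eqref{eq:main} with bounded convergence. The second item was shown above for $\gamma\in[a,b)$. For $0<\gamma<a$, concavity gives
\[
F_z(\gamma)\le F_z(a)\bigl(1+(\gamma-a)m_z(a)\bigr)\to1+\beta\gamma,
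\]
so Lemma \ref{lem:line} applies with $(p,s,t)=(\beta,\gamma,b)$. For the third item, the last application of Lemma \ref{lem:line} in the proof of the theorem gives $F_{zy}(\gamma)\to1$ for $\gamma\ge b$, and $F_{zy}$ is nondecreasing.
\end{IEEEproof}

\section{Summary and Conclusions}\label{sec:summary}

The converse for the Gaussian BC rests on three inequalities: the power bound $F(\snr_z)\le1+\snr_z$, the bound of $F_z(\snr_z)$ from below by the chord of $F_z$ over $[0,\snr_y]$, and the trivial bound $F_{zy}(\snr_y)\ge1$. A ``good'' code sequence makes all three asymptotically tight. Each one then forces a concave function to follow a line, of slope $1$, $\beta$ and $0$ respectively, and these lines give the three pieces of \eqref{eq:main}. We have not revisited the results of \cite{BSPS} on secrecy and on disturbance constraints.

\appendix

\subsection{Proof of Lemma \ref{lem:concave}}\label{app:concave}

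\begin{IEEEproof}
Fix $0\le s<t$. Let $\V=\sqrt{t-s}\,\X+\N'$ be a second observation of the codeword, and put $\hat{\X}=\E[\X\mid\Y(s),U]$. The combination $\sqrt{s/t}\,\Y(s)+\sqrt{1-s/t}\,\V$ equals $\sqrt t\,\X$ plus standard Gaussian noise independent of $(\X,U)$. By data processing and the chain rule,
\begin{align*}
I(\X;\Y(t)\mid U)-I(\X;\Y(s)\mid U)
&\le I(\X;\V\mid\Y(s),U)\\
&=h(\V\mid\Y(s),U)-h(\N')\\
&\le h\bigl(\sqrt{t-s}\,(\X-\hat{\X})+\N'\bigr)-h(\N')\\
&\le\frac n2\log\bigl(1+(t-s)m_U(s)\bigr).
\end{align*}
In the third line we subtracted $\sqrt{t-s}\,\hat{\X}$ from $\V$ and dropped the conditioning. The fourth line is the maximum entropy bound $h(\boldsymbol Z)\le\frac n2\log(2\pi e\,\E\|\boldsymbol Z\|^2/n)$ \cite{CT}. Exponentiating gives
\begin{equation}\label{eq:tangent}
F_U(t)\le F_U(s)+(t-s)\,m_U(s)F_U(s).
\end{equation}
The case $s=0$ yields $F_U(t)\le1+t$. In particular, $F_U$ is continuous at $0$.

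Now let $\ell$ be the chord of $F_U$ over an interval $[r,t]\subset[0,\infty)$. If $F_U-\ell$ had a negative minimum on this interval, at a point $s$, then $s$ would be interior, and so $m_U(s)F_U(s)=F_U'(s)=\ell'$ by \eqref{eq:immse}. Then \eqref{eq:tangent} would give
\[
F_U(t)\le F_U(s)+(t-s)\ell'<\ell(s)+(t-s)\ell'=\ell(t)=F_U(t),
\]
a contradiction. Thus $F_U$ lies on or above each of its chords.
\end{IEEEproof}

\subsection{Proof of Lemma \ref{lem:line}}\label{app:line}

\begin{IEEEproof}
Since $F_U$ is concave and $F_U(0)=1$, for $\gamma\in[s,t]$ we have
\[
\frac{F_U(t)-1}t\le\frac{F_U(\gamma)-1}\gamma\le\frac{F_U(s)-1}s.
\]
The left side has limit inferior at least $p$, and the right side has limit superior at most $p$. Hence $F_U(\gamma)\to1+p\gamma$. For $\gamma\in[s,t)$, concavity also gives
\[
\frac{F_U(t)-F_U(\gamma)}{t-\gamma}\le F_U'(\gamma)\le\frac{F_U(\gamma)-1}\gamma.
\]
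Both bounds tend to $p$, and \eqref{eq:immse} gives $m_U(\gamma)\to p/(1+p\gamma)$.
\end{IEEEproof}

\subsection{Reliability Measured by Mutual Information}\label{app:weak}

This part is not needed for Theorem \ref{thm:main}. Keep the rates \eqref{eq:rates}, but in place of vanishing error probabilities assume only that $\frac1nI(W_z;\Y(a))\to\R_z$ and $\frac1nI(W_y;\Y(b))\to\R_y$, which is \eqref{eq:fano}. We show that \eqref{eq:main} still holds for $\gamma\notin\{a,b\}$.

Only the two uses of Lemma \ref{lem:decode} have to be replaced. By degradedness, \eqref{eq:fano} persists at larger SNRs. Hence $F/F_z\to e^{2\R_z}$ on $[a,\infty)$ and $F_z/F_{zy}\to e^{2\R_y}$ on $[b,\infty)$. It follows that $F(\gamma)\to e^{2\R_z}(1+\beta\gamma)$ on $[a,b]$ and $F(\gamma)\to e^{2\R_z+2\R_y}$ on $[b,\infty)$. At an interior point of either interval, concavity traps $F'$ between a left and a right difference quotient, both of which tend to the slope of the limit. Now \eqref{eq:immse} gives the claim.

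The two points must be excluded under this weaker assumption. Let $0<\beta<1$. For each $k>1/(b-a)$, superposition coding provides a ``good'' sequence with parameter $\beta$ for the SNRs $a+1/k$ and $b+1/k$. By Theorem \ref{thm:main} it satisfies $m(a)\to1/(1+a)$ and $m(b)\to\beta/(1+\beta b)$. For either message $W$, the derivative of $\frac1nI(W;\Y(\gamma))$ is $\frac12(m(\gamma)-m_W(\gamma))\le\frac12$. So both entropies in \eqref{eq:fano} are at most $n/(2k)+o(n)$. Letting $k$ grow slowly enough with $n$ produces a sequence that satisfies \eqref{eq:rates} and \eqref{eq:fano} but violates \eqref{eq:main} at both $a$ and $b$.

\end{document}
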